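\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\pol}{\mathrm{pol}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
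\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}

\title{Generalized stabilizers via matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden attached a ``generalized stabilizer'' to a generic tensor in infinitely many variables, and identified its polynomial representations with certain semi-linear representations of the infinite general linear group. We give a short, self-contained proof of this theorem. It rests on one fact: the algebra of matrix coefficients of the general linear group is a polynomial ring over the coordinate ring of the space of tensors. No shift theorem or geometry of $\GL$-varieties is needed. The method also extends the theorem to all irreducible affine $\GL$-varieties, which answers a question of Snowden.
\end{abstract}

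\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the representation theory of an algebraic group can be read from its ring of functions. That ring is an injective representation, every representation embeds into a sum of copies of it, and closed subgroups are described by ideals in it.

The stabilizer of a generic cubic form is usually too small to have interesting representations, even in infinitely many variables. Snowden \cite{Sn} found a substitute, the \emph{generalized stabilizer}, whose representations behave like those of the infinite orthogonal group. It is not a group. We show here that it can nevertheless be studied through a ring of functions, and that this makes the main theorem of \cite{Sn} elementary.

\subsection{Representations of generalized stabilizers}

Let $k$ be a field of characteristic~0 and put $\GL=\bigcup_n \GL_n(k)$. Let $U$ be a finite length polynomial representation of $\GL$ with no non-zero invariants, and put $R=\Sym(U)$ and $K=\Frac(R)$. For example, if $U=\Sym^3(k^{\infty})$ then $\Spec(R)$ is the space of cubic forms.

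A $k$-point $x$ of $\Spec(R)$ is \emph{$\GL$-generic} if its orbit is dense. Its generalized stabilizer $\Gamma_x$ is the decreasing sequence of sets $\Gamma_x(n)$, where $\Gamma_x(n)$ consists of those $g \in \GL$ for which $g^{-1}x$ and $x$ agree on $k^n$. Let $\Rep^{\pol}(\Gamma_x)$ be its category of polynomial representations, and let $\Mod_K$ be the category of semi-linear representations of $\GL$ over $K$ that are spanned by polynomial vectors. (Full definitions are in \S \ref{s:bg}.) The main theorem of \cite{Sn}, proved in \S 8.4 there, is the following.

\begin{theorem}[Snowden] \label{thm:main}
Suppose that $k$ is algebraically closed and $x$ is a $\GL$-generic $k$-point. Then taking the fiber at $x$ defines an equivalence of $k$-linear symmetric monoidal categories
\[
\Psi_x \colon \Mod_K \to \Rep^{\pol}(\Gamma_x).
\]
\end{theorem}

We prove this in full, including the existence of $\Psi_x$. We also recover the finiteness properties of these categories and the classification of their simple and injective objects (Corollary~\ref{cor:struc}).

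Snowden asks in \cite[\S 1.9]{Sn} for a version of the theorem with general $K$. With about one more page, our argument provides it.

\begin{theorem} \label{thm:general}
Theorem~\ref{thm:main} remains true when $R$ is any finitely $\GL$-generated integral $\GL$-algebra.
\end{theorem}

\subsection{Matrix coefficients}

Let $x \colon R \to \Omega$ be a point with values in an extension field of $k$. Let $A_x$ be the ring of $\Omega$-valued matrix coefficients of polynomial representations of $\GL$. The orbit map of $x$ makes it an $R$-algebra, and Frobenius reciprocity gives
\[
\Hom_R(M,A_x)=(\text{fiber of $M$ at $x$})^*
\]
for an equivariant $R$-module $M$. Now $A_x$ is a ``big polynomial ring'' in the sense of Erman--Sam--Snowden \cite{ESS}. If $x$ is $\GL$-generic, a dimension count shows that the generators of $R$ can be taken among its variables, so that $A_x=R \otimes B$. We use this splitting three times.
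\begin{itemize}
\item At the generic point of $\Spec(R)$, taking the fiber is a localization, and is therefore exact. Hence free $R$-modules are injective, and torsion-free modules embed into them.
\item At a $\GL$-generic $k$-point $x$, we read the same formula in the other direction. The module $A_x$ is free, hence injective, and so taking the fiber at $x$ is exact.
\item The equations of $\Gamma_x(n)$ set finitely many variables equal to constants, so they generate a prime ideal. By a Nullstellensatz, $B$ is the ring of functions on $\Gamma_x$. This allows us to lift subrepresentations to submodules.
\end{itemize}

\subsection{Relation to previous work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{Sn}. It has three stages. First, a shift theorem for modules yields flatness at $x$ and an embedding theorem. Second, an axiomatic argument and a saturation result from \cite{NSS} give the structure of $\Mod_K$. Third, subrepresentations are lifted by a geometric argument, using systems of variables on $\GL$-varieties \cite{BDES} and the universality theorem of \cite{BDDE}. We assume none of these results. Our inputs are basic facts about polynomial functors, textbook commutative algebra, and the criterion of \cite{ESS}, whose one-paragraph proof we include. We do not reprove the shift theorem, which has other uses.

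Several of our ingredients have precedents.
\begin{itemize}
\item The definitions, and the final formal step from subobjects to an equivalence (Proposition~\ref{prop:criterion}), are from \cite{Sn}. The results of \S \ref{ss:embed} and \S \ref{ss:struc} are also essentially there; only the proofs are new.
\item Frobenius reciprocity for matrix coefficients is classical; see \cite{Gr}. For $U=\Sym^2(k^{\infty})$, Nagpal--Sam--Snowden \cite[\S 3]{NSS} compare a module with its fiber using functions on the Borel subgroup. Gan--Li \cite{GanLi} use a different coinduction functor to show that projective $\mathbf{FI}$-modules are injective.
\item Lemma~\ref{lem:ess} and its proof are from \cite{ESS}. Our splitting theorem is a ring-theoretic counterpart of the systems of variables in \cite[\S 9]{BDES}, and its dimension count is the familiar reason that a tensor with dense orbit has infinite strength (see \cite{BDDE}). Baily--Danelon \cite{BD} also apply \cite{ESS} directly to tensors, for a different purpose. The proof of Lemma~\ref{lem:null} is the classical elimination proof of the Nullstellensatz; similar elimination in infinitely many variables occurs in \cite{ESS}.
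\end{itemize}
Among later papers, Harman--Snowden use Theorem~\ref{thm:main} to study automorphism groups of homogeneous tensor spaces \cite{HS1}, and conjecture an analog of Theorem~\ref{thm:general} for such groups \cite{HS2}; see \cite{DS} for related invariant theory. We do not treat these groups. Ganapathy \cite{Ga} adapts the axiomatic stage of \cite{Sn} to positive characteristic, with an embedding property as one of the axioms.

\subsection{Outline}

We fix definitions in \S \ref{s:bg}. In \S \ref{s:coeff} we prove the splitting theorem and apply it to modules. In \S \ref{s:stab} we prove Theorem~\ref{thm:main}. The extension to other $\GL$-algebras is in \S \ref{s:general}, which is not used elsewhere.

\section{Modules and representations} \label{s:bg}

This section recalls the objects in Theorem~\ref{thm:main}, in the notation of \cite{Sn}. The field $k$ has characteristic~0, and is algebraically closed only where we say so. Unadorned tensor products are over $k$.

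\subsection{Polynomial representations}

Let $\bV=\bigcup_n k^n$, with basis $e_1,e_2,\ldots$. A representation of $\GL$ is \emph{polynomial} if it is a subquotient of a direct sum of tensor powers of $\bV$. We write $k^{\oplus \lambda}$ for $\bS_{\lambda}(\bV)$, where $\bS_{\lambda}$ is a Schur functor, and put $E^{\oplus \lambda}=E \otimes k^{\oplus \lambda}$. We use the following standard facts; see \cite{SS} or \cite[\S 2.2]{BDES}.
\begin{itemize}
\item The $k^{\oplus \lambda}$ are irreducible, pairwise non-isomorphic, and have endomorphism ring $k$. Each polynomial representation is a direct sum of them, and is graded by placing $k^{\oplus \lambda}$ in degree $\vert \lambda \vert$. The representation $\bV^{\otimes d}$ has finite length and contains every $k^{\oplus \lambda}$ with $\vert \lambda \vert=d$.
\item A polynomial representation $P$ is the value on $\bV$ of a polynomial functor. Thus the monoid $\End(\bV)$ acts on $P$, naturally in $P$ and compatibly with tensor products. Moreover, $P$ is the union of the values $P\{k^n\}$ of this functor, and $P \mapsto P\{k^n\}$ is exact and preserves direct sums and tensor products.
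\item The dimension of $\bS_{\lambda}(k^n)$ is a polynomial in $n$ of degree $\vert \lambda \vert$.
\end{itemize}

\subsection{\texorpdfstring{$\GL$}{GL}-algebras and their modules} \label{ss:modules}

A \emph{$\GL$-algebra} is a commutative algebra $R$ in the category of polynomial representations, and an \emph{$R$-module} is a module in that category. In particular, maps of $R$-modules are equivariant, and $\Hom_R$ denotes the space of such maps. We call a module \emph{free} if it has the form $R \otimes P$, and \emph{finitely generated} if it is a quotient of such a module with $P$ of finite length. The algebra $R$ is \emph{finitely $\GL$-generated} if it is generated by a finite length subrepresentation.

For an extension field $\Omega/k$, an \emph{$\Omega$-point} of $R$ is a $k$-algebra homomorphism $x \colon R \to \Omega$. It is \emph{$\GL$-generic} if $\ker(x)$ contains no non-zero $\GL$-stable ideal. When $R$ is a domain, this says that the orbit of $x$ is Zariski dense.

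Suppose that $R$ is a domain, with fraction field $K$. For a semi-linear representation $N$ of $\GL$ over $K$, let $N^{\pol}$ be its largest polynomial subrepresentation. This is an $R$-module, since the image of $R \otimes N^{\pol} \to N$ is polynomial. We call $N$ a \emph{$K$-module} if $N=K \otimes_R N^{\pol}$. These form an abelian category $\Mod_K$, in which the subobjects of $N$ are its $\GL$-stable $K$-subspaces. A $K$-module is \emph{finitely generated} if it is spanned by a finitely generated $R$-submodule of $N^{\pol}$.

An $R$-module $M$ is \emph{torsion} if $K \otimes_R M=0$. The map $M \to (K \otimes_R M)^{\pol}$ has torsion kernel and cokernel, and $(-)^{\pol}$ takes exact sequences of $K$-modules to complexes with torsion homology; both facts are seen by tensoring with $K$. Hence an exact functor $F$ on $R$-modules that kills torsion modules induces an exact functor $N \mapsto F(N^{\pol})$ on $\Mod_K$, which takes $K \otimes_R M$ to $F(M)$.

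\subsection{Generalized stabilizers}

Let $x$ be a $k$-point of $R$, and put
\[
\Gamma_x(n)=\{ g \in \GL \mid x(gr)=x(r) \text{ for all } r \in R\{k^n\} \}.
\]
These sets decrease with $n$. We say that a statement about $g$ holds \emph{near $\Gamma_x$} if, for some $n$, it holds for all $g \in \Gamma_x(n)$.

A subspace $W$ of a polynomial representation of $\GL$ is \emph{stable} if, for each $w \in W$, we have $gw \in W$ near $\Gamma_x$. A \emph{polynomial representation of $\Gamma_x$} is a quotient $W_1/W_2$ of two stable subspaces. For each vector $w$ of such a quotient, $gw$ is well-defined near $\Gamma_x$, so we can again speak of stable subspaces. A morphism is a linear map $f$ such that, for each $w$, we have $f(gw)=gf(w)$ near $\Gamma_x$. This is the category $\Rep^{\pol}(\Gamma_x)$ of \cite[\S 7.2, \S 8.1]{Sn}.

\subsection{From modules to representations} \label{ss:psi}

Let $\fm=\ker(x)$, and let $M$ be an $R$-module. If $r \in \fm$ then $gr \in \fm$ near $\Gamma_x$, and so $\fm M$ is a stable subspace of $M$. Thus the fiber
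\[
M(x)=M/\fm M
\]
is a polynomial representation of $\Gamma_x$. The functor $M \mapsto M(x)$ is right exact and symmetric monoidal, and takes $R \otimes P$ to the restriction of $P$ to $\Gamma_x$. It is therefore the functor defined in \cite[\S 8.2]{Sn}. Once we know that it is exact and kills torsion modules, we obtain the $k$-linear symmetric monoidal functor $\Psi_x(N)=N^{\pol}(x)$ on $\Mod_K$.

\section{The splitting and embedding theorems} \label{s:coeff}

In this section we introduce the algebra of matrix coefficients, determine its structure, and deduce what we need about modules.

\subsection{The algebra of matrix coefficients}

Fix an extension field $\Omega/k$. The group $\GL$ always acts trivially on $\Omega$. Let $E$ be a $k$-vector space with a finite or countable basis, and let $t_i$ be the coordinate functions. Let $\cO_{\Omega}(E)$ be the ring of possibly infinite $\Omega$-linear combinations of monomials in the $t_i$ of bounded degree. A vector has only finitely many non-zero coordinates, so these expressions define functions $E \to \Omega$. Since $k$ is infinite, this identifies $\cO_{\Omega}(E)$ with the ring of functions whose restrictions to finite dimensional subspaces are polynomials of uniformly bounded degree. In particular, it does not depend on the basis. Put
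\[
A=A_{\Omega}=\bigcup_{n \ge 1} \cO_{\Omega}(\Hom(k^n,\bV)).
\]
We regard this as a ring of functions on $\End(\bV)$, with coordinates the matrix entries $t_{i,j}$. It carries an action of $\End(\bV)$, given by $(hf)(g)=f(gh)$.

For a polynomial representation $P$ and a $k$-linear map $\ell \colon P \to \Omega$, define
\[
\tilde{\ell} \colon P \to A, \qquad \tilde{\ell}(v)(g)=\ell(gv).
\]
This map commutes with $\End(\bV)$. To see that it takes values in $A$, it suffices by semi-simplicity to take $P=\bV^{\otimes d}$, and then
\[
\tilde{\ell}(e_{j_1} \otimes \cdots \otimes e_{j_d})
=\sum_{i_1,\ldots,i_d} \ell(e_{i_1} \otimes \cdots \otimes e_{i_d}) \, t_{i_1,j_1} \cdots t_{i_d,j_d}.
\]
Every element of $\cO_{\Omega}(\Hom(k^n,\bV))$ is a finite sum of such expressions with $j_1,\ldots,j_d \le n$. It follows that $A$ is a $\GL$-algebra, that its grading is the one by degree in the $t_{i,j}$, and that $A\{k^n\}=\cO_{\Omega}(\Hom(k^n,\bV))$.

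If $x$ is an $\Omega$-point of a $\GL$-algebra $R$, then $\tilde{x} \colon R \to A$ is a homomorphism of $\GL$-algebras. We write $A_x$ for $A$ with this $R$-algebra structure. The kernel of $\tilde{x}$ is a $\GL$-stable ideal contained in $\ker(x)$, so $\tilde{x}$ is injective if $x$ is $\GL$-generic.

\begin{proposition}[Frobenius reciprocity] \label{prop:frob}
The map $\ell \mapsto \tilde{\ell}$ is a bijection from $\Hom_k(P,\Omega)$ to $\Hom_{\GL}(P,A)$. For an $\Omega$-point $x$ of $R$ and an $R$-module $M$, it induces a natural isomorphism
\[
\Hom_{\Omega}(\Omega \otimes_R M, \Omega) \cong \Hom_R(M,A_x).
\]
\end{proposition}

\begin{proof}
We recover $\ell$ by $\ell(v)=\tilde{\ell}(v)(1)$. If $\phi \colon P \to A$ is equivariant then $\phi(v)(g)=\phi(gv)(1)$, so $\phi=\tilde{\ell}$ for $\ell(v)=\phi(v)(1)$. Now let $P=M$. If $\ell(rm)=x(r)\ell(m)$ for all $r$ and $m$, then substituting $gr$ and $gm$ gives $\tilde{\ell}(rm)=\tilde{x}(r)\tilde{\ell}(m)$. The converse follows by evaluating at~$1$.
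\end{proof}

Let $A_+$ be the ideal of $A$ spanned by the homogeneous elements of positive degree. The next lemma is a case of \cite[Theorem~1.2]{ESS}, and we recall the argument given there.

\begin{lemma}[Erman--Sam--Snowden] \label{lem:ess}
Let $\cE \subset A_+$ be a set of homogeneous elements that forms an $\Omega$-basis of $A_+/A_+^2$. Then $A$ is the polynomial ring over $\Omega$ on the set $\cE$.
\end{lemma}

\begin{proof}
By induction on degree, $\cE$ generates $A$. Suppose that it is algebraically dependent, and let $d$ be least such that $\cE_{\le d}$ is dependent. Then there is an algebraically independent set $\cE'$, with $\cE_{<d} \subset \cE' \subset \cE_{\le d}$, and an element $f \in \cE_d \setminus \cE'$ that is algebraic over $C=\Omega[\cE']$. Choose a homogeneous relation $\sum_{i=0}^m c_if^i=0$, with $c_i \in C$ and $c_m \ne 0$, of least total degree; note that $m \ge 1$. Let $\partial$ be the partial derivative with respect to any matrix entry. Since $C$ contains all elements of degree $<d$, we have $\partial C \subset C$ and $\partial f \in C$. Applying $\partial$ thus gives a relation of smaller degree, all of whose coefficients must vanish. In particular,
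\[
\partial c_m=0, \qquad mc_m \, \partial f+\partial c_{m-1}=0.
\]
Only constants are killed by every $\partial$. Hence $c_m \in \Omega^{\times}$, and then the degree $d$ element $mc_mf+c_{m-1}$ is zero. Thus $f \in C$, contrary to the linear independence of $\cE$ modulo $A_+^2$.
\end{proof}

\subsection{The splitting theorem}

For the rest of \S \ref{s:coeff}, let $U$ be a finite length polynomial representation with no non-zero invariants, and put $R=\Sym(U)$ and $K=\Frac(R)$.

\begin{theorem}[Splitting theorem] \label{thm:split}
Let $x$ be a $\GL$-generic $\Omega$-point of $R$. There is an isomorphism of $\GL$-algebras over $R$
\[
A_x \cong R \otimes B, \qquad B=\Omega \otimes \Sym(Q),
\]
where $Q$ is a polynomial representation that has no non-zero invariants and contains infinitely many copies of $\bV$. In particular, $B$ is a domain, and contains $\Omega^{\oplus \lambda}$ for every $\lambda$.
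\end{theorem}

\begin{proof}
Identify $R$ with its image under $\tilde{x}$. We claim that the $\Omega$-linear map $\Omega \otimes U \to A_+/A_+^2$ is injective. If not, its kernel contains a copy of some $k^{\oplus \lambda}$, with $\vert \lambda \vert>0$. This means that there is a basis $\iota_1,\ldots,\iota_s$ of $\Hom_{\GL}(k^{\oplus \lambda},U)$, and there are $c_2,\ldots,c_s \in \Omega$, such that
\begin{equation} \label{eq:dep}
\iota_1(v)+c_2\iota_2(v)+\cdots+c_s\iota_s(v) \in A_+^2 \qquad \text{for all $v \in k^{\oplus \lambda}$.}
\end{equation}
Write $U=\iota_1(k^{\oplus \lambda}) \oplus U'$, where $U'$ contains the images of $\iota_2,\ldots,\iota_s$. For one non-zero $v$, express the element in \eqref{eq:dep} as a finite sum of products of homogeneous elements of degrees $<\vert \lambda \vert$. Let $F \subset A$ be the $k$-linear subrepresentation generated by these factors and the $c_i$. It has finite length and lies in degrees $<\vert \lambda \vert$. Since $v$ generates $k^{\oplus \lambda}$, the $k$-subalgebra of $A$ generated by $U'+F$ contains $\iota_1(k^{\oplus \lambda})$, and hence $R$. Evaluating on $k^n$ and comparing transcendence degrees over $k$, we get $\dim U\{k^n\} \le \dim U'\{k^n\}+\dim F\{k^n\}$, that is,
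\[
\dim \bS_{\lambda}(k^n) \le \dim F\{k^n\}.
\]
The left side is a polynomial in $n$ of degree $\vert \lambda \vert$, and the right side is one of smaller degree. This contradiction proves the claim.

The multiplicity spaces $\Hom_{\GL}(k^{\oplus \lambda},A)$ are $\Omega$-vector spaces. Choosing complements in them, we obtain a subrepresentation $Q \subset A_+$ such that
\[
A_+=A_+^2 \oplus (\Omega \otimes U) \oplus (\Omega \otimes Q).
\]
By Lemma~\ref{lem:ess}, we have $A=\Omega \otimes \Sym(U \oplus Q)=R \otimes B$. The multiplicity space of $\bV$ in $A$ is $\Hom_k(\bV,\Omega)$, which is infinite dimensional over $\Omega$. As $U$ has finite length and $A_+^2$ vanishes in degree~1, there are infinitely many copies of $\bV$ in $Q$. Thus $\Sym(Q)$ contains every $\bV^{\otimes d}$, and so every $k^{\oplus \lambda}$.
\end{proof}

\subsection{The embedding theorem and its consequences} \label{ss:embed}

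We first apply the splitting theorem at the generic point of $\Spec(R)$.

\begin{theorem}[Embedding theorem] \label{thm:embed}
Every free $R$-module is injective, and every torsion-free $R$-module embeds into a free one.
\end{theorem}

\begin{proof}
Let $\Omega$ be an extension of the abstract field $K$, and let $\eta \colon R \to \Omega$ be the inclusion. This point is $\GL$-generic, so $A_{\eta}=R \otimes B$ is free. Since $\Omega$ is flat over $R$, Proposition~\ref{prop:frob} shows that $A_{\eta}$ is injective. Given a polynomial representation $P$, take $\Omega$ with $\dim_k \Omega \ge \dim_k P$. Then $P$ is a summand of $B$, and so $R \otimes P$ is injective. Given a torsion-free module $M$, take $\Omega$ large enough to admit a $K$-linear injection $K \otimes_R M \to \Omega$, and let $\ell$ be its restriction to $M$. Then $\tilde{\ell} \colon M \to A_{\eta}$ is a map of $R$-modules, and it is injective because $\ell$ factors through it.
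\end{proof}

In particular, a module that is not torsion has a non-zero map to some $R^{\oplus \lambda}$: embed its largest torsion-free quotient into a free module and project to a summand.

\begin{corollary} \label{cor:exact}
Let $x$ be a $\GL$-generic $k$-point of $R$. Then $M \mapsto M(x)$ is exact, and $M(x)=0$ if and only if $M$ is torsion.
\end{corollary}

\begin{proof}
We have $M(x)^*=\Hom_R(M,A_x)$. By Theorem~\ref{thm:split}, $A_x$ is a free module containing every $R^{\oplus \lambda}$. It is therefore injective, and receives a non-zero map from $M$ exactly when $M$ is not torsion.
\end{proof}

\begin{corollary} \label{cor:length}
Finitely generated $K$-modules have finite length.
\end{corollary}

\begin{proof}
For an $R$-module $M$, put $\rho(M)=\sum_{\mu} \dim_k \Hom_R(M,R^{\oplus \mu})$. By Theorem~\ref{thm:embed}, $\rho$ is additive in short exact sequences, and positive on modules that are not torsion. The graded pieces of $R$ have finite length, so the space
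\begin{equation} \label{eq:hom}
\Hom_R(R^{\oplus \lambda},R^{\oplus \mu})=\Hom_{\GL}(k^{\oplus \lambda},R \otimes k^{\oplus \mu})
\end{equation}
is finite dimensional, and it vanishes for $\vert \mu \vert>\vert \lambda \vert$. Hence $\rho$ is finite on finitely generated modules. Now let $N$ be a $K$-module spanned by a finitely generated $R$-module $M$. A strict chain of submodules of $N$ meets $M$ in a chain none of whose successive quotients is torsion. Thus $N$ has length at most $\rho(M)$.
\end{proof}

\section{Representations of generalized stabilizers} \label{s:stab}

In this section we find the functions that vanish near $\Gamma_x$, and use them to prove Theorem~\ref{thm:main}.

\subsection{A Nullstellensatz}

We write $\cO(E)$ for $\cO_k(E)$.

\begin{lemma} \label{lem:null}
Suppose that $k$ is algebraically closed. Let $\fp$ be a prime of $\cO(E)$ of finite height, and let $f \in \cO(E) \setminus \fp$. Then $\fp$ has a zero $e \in E$ with $f(e) \ne 0$.
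\end{lemma}

\begin{proof}
We induct on the height, for all $E$ at once. The case $\fp=0$ is clear. Otherwise, choose a non-zero $p \in \fp$ and a vector $v$ at which the top degree part of $p$ does not vanish. Write $E=E' \oplus kv$, so that $\cO(E)=\cO(E')[t]$. After scaling, $p$ is monic in $t$. Put $\fp'=\fp \cap \cO(E')$. The prime $\fp'[t]$ is contained in $\fp$ and does not contain $p$, so $\fp'$ has smaller height than $\fp$.

The domain $D=\cO(E)/\fp$ is finite over its subring $D'=\cO(E')/\fp'$. The constant term of an integral equation of least degree for $f$ is a non-zero element $f' \in D' \cap fD$. By induction, $\fp'$ has a zero $e' \in E'$ with $f'(e') \ne 0$. By lying over, and since $k$ is algebraically closed, evaluation at $e'$ extends from $D'$ to a homomorphism $\phi \colon D \to k$. On $\cO(E')[t]$, this homomorphism is evaluation at $e=e'+\phi(t)v$. Thus $e$ is a zero of $\fp$, and $f(e) \ne 0$ since $f$ divides $f'$ in $D$.
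\end{proof}

\begin{proposition} \label{prop:vanish}
In the setting of Theorem~\ref{thm:main}, put $\fm=\ker(x)$. If $f \in A_x$ vanishes near $\Gamma_x$ then $f \in \fm A_x$.
\end{proposition}

\begin{proof}
Choose $n$ such that $f$ belongs to $A\{k^n\}=\cO(\Hom(k^n,\bV))$ and vanishes on $\Gamma_x(n)$. Let $u_1,\ldots,u_s$ be a basis of $U\{k^n\}$, and let $\fp$ be the ideal of $A\{k^n\}$ generated by the elements $\tilde{x}(u_i)-x(u_i)$. Then $\fp \subset \fm A_x$. By Theorem~\ref{thm:split}, $A\{k^n\}$ is a polynomial ring in the $\tilde{x}(u_i)$ over the domain $B\{k^n\}$. Thus $\fp$ is prime, and inverting the non-zero elements of $B\{k^n\}$ shows that it has height $s$.

A zero of $\fp$ is a linear map $g \colon k^n \to \bV$ with $x(gu_i)=x(u_i)$ for all $i$. If $g$ is injective then it extends to an element of $\GL$, which lies in $\Gamma_x(n)$, and so $f(g)=0$. If $g$ is not injective then $\delta=\det(t_{i,j})_{1 \le i,j \le n}$ vanishes at $g$. Lemma~\ref{lem:null} thus gives $f\delta \in \fp$. The inclusion $k^n \to \bV$ is a zero of $\fp$ at which $\delta=1$, so $\delta \notin \fp$. Hence $f \in \fp$.
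\end{proof}

\subsection{From representations to modules} \label{ss:lift}

In this subsection, $R$ is any integral $\GL$-algebra, $K$ is its fraction field, and $x$ is a $k$-point with kernel $\fm$. We assume the following properties.
\begin{itemize}
\item[(P1)] The functor $M \mapsto M(x)$ is exact, and $M(x)=0$ if and only if $M$ is torsion.
\item[(P2)] Finitely generated $K$-modules have finite length.
\item[(P3)] Every element of $A_x$ that vanishes near $\Gamma_x$ belongs to $\fm A_x$.
\end{itemize}
By (P1) and \S \ref{ss:modules}, the functor $\Psi_x$ is defined, is exact, and kills no non-zero object. It is therefore faithful and reflects isomorphisms. For a submodule $N'$ of a $K$-module $N$, we regard $\Psi_x(N')$ as a subspace of $\Psi_x(N)$.

\begin{lemma} \label{lem:intersect}
For any family of submodules $N_i$ of a $K$-module $N$, we have $\Psi_x(\bigcap_i N_i)=\bigcap_i \Psi_x(N_i)$.
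\end{lemma}

\begin{proof}
One inclusion is clear. Let $w \in \bigcap_i \Psi_x(N_i)$, and let $N' \subset N$ be the submodule generated by a representative of $w$ in $N^{\pol}$. By (P2), we have $N' \cap \bigcap_i N_i=N' \cap N_{i_1} \cap \cdots \cap N_{i_r}$ for some $i_1,\ldots,i_r$. Exact functors preserve finite intersections, so $w \in \Psi_x(N' \cap \bigcap_i N_i)$.
\end{proof}

\begin{lemma} \label{lem:lift}
Let $N$ be a $K$-module. Every stable subspace $W$ of $\Psi_x(N)$ has the form $\Psi_x(N')$ for a submodule $N'$ of $N$.
\end{lemma}

\begin{proof}
Put $M=N^{\pol}$, and write $\overline{m}$ for the class of $m \in M$ in $M(x)=\Psi_x(N)$. Let $\ell$ be a linear functional on $M(x)$ that vanishes on $W$. Let $\tilde{\ell} \colon M \to A_x$ be the corresponding map of $R$-modules, and put $N_{\ell}=K \otimes_R \ker(\tilde{\ell}) \subset N$. We claim that
\[
W \subset \Psi_x(N_{\ell}) \subset \ker(\ell).
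\]
The second inclusion holds since $\ell(\overline{m})=\tilde{\ell}(m)(1)$. For the first, note that by exactness $\Psi_x(N_{\ell})$ is the kernel of the map $M(x) \to A_x/\fm A_x$ induced by $\tilde{\ell}$. If $\overline{m} \in W$ then $\tilde{\ell}(m)(g)=\ell(g\overline{m})=0$ near $\Gamma_x$, because $W$ is stable. Thus $\tilde{\ell}(m) \in \fm A_x$ by (P3), which proves the claim.

As $\ell$ varies, the spaces $\ker(\ell)$ intersect in $W$. Lemma~\ref{lem:intersect} now gives $W=\Psi_x(\bigcap_{\ell} N_{\ell})$.
\end{proof}

\begin{proposition} \label{prop:criterion}
If \textup{(P1)--(P3)} hold then $\Psi_x$ is an equivalence.
\end{proposition}

\begin{proof}
We argue as in \cite[\S 8.4]{Sn}. Let $W_2 \subset W_1$ be stable subspaces of a polynomial representation $P=\Psi_x(K \otimes P)$. By Lemma~\ref{lem:lift}, $W_i=\Psi_x(N_i)$ for submodules $N_i$ of $K \otimes P$, and then $W_1/W_2 \cong \Psi_x(N_1/(N_1 \cap N_2))$. Thus $\Psi_x$ is essentially surjective.

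The graph of a morphism $f \colon \Psi_x(N) \to \Psi_x(N')$ is stable, so it equals $\Psi_x(G)$ for a submodule $G$ of $N \oplus N'$. The projection $G \to N$ is an isomorphism, since $\Psi_x$ reflects isomorphisms, and $\Psi_x$ takes the composite $N \cong G \to N'$ to $f$. Thus the faithful functor $\Psi_x$ is also full.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Properties (P1), (P2), and (P3) are Corollary~\ref{cor:exact}, Corollary~\ref{cor:length}, and Proposition~\ref{prop:vanish}. Apply Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Structural results} \label{ss:struc}

For completeness, we also derive the structure theorem of \cite[\S 4.2]{Sn}. Let $R=\Sym(U)$ and $K$ be as in \S \ref{s:coeff}. In the setting of Theorem~\ref{thm:main}, the following statements carry over to $\Rep^{\pol}(\Gamma_x)$, with $K^{\oplus \lambda}$ replaced by $\bS_{\lambda}(\bV)$.

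\begin{corollary} \label{cor:struc}
Let $L_{\lambda}$ be the socle of $K^{\oplus \lambda}$.
\begin{enumerate}
\item The $K^{\oplus \lambda}$ list the indecomposable injective $K$-modules, and the $L_{\lambda}$ list the simple ones, without repetition.
\item The multiplicity of $L_{\mu}$ in $K^{\oplus \lambda}$ equals that of $k^{\oplus \lambda}$ in $R^{\oplus \mu}$. It is~$1$ for $\mu=\lambda$, and~$0$ for all other $\mu$ with $\vert \mu \vert \ge \vert \lambda \vert$.
\item The module $L_{\lambda}$ is the common kernel of the maps $K^{\oplus \lambda} \to K^{\oplus \mu}$ with $\vert \mu \vert<\vert \lambda \vert$.
\item Finite length $K$-modules have finite injective dimension and finite dimensional $\Hom$ spaces, and are closed under tensor product.
\end{enumerate}
\end{corollary}

\begin{proof}
The injective module $R^{\oplus \mu}$ is a summand of $(K^{\oplus \mu})^{\pol}$. A complement is both torsion and torsion-free, so the two modules are equal. Therefore
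\[
\Hom_K(K \otimes_R M,K^{\oplus \mu})=\Hom_R(M,R^{\oplus \mu})
\]
for every $R$-module $M$. Since $(-)^{\pol}$ preserves injections, $K^{\oplus \mu}$ is injective. Also, the space $\Hom_K(K^{\oplus \lambda},K^{\oplus \mu})$ is given by \eqref{eq:hom}. It is $k$ for $\mu=\lambda$, and~$0$ for all other $\mu$ with $\vert \mu \vert \ge \vert \lambda \vert$.

The $K^{\oplus \lambda}$ are thus pairwise non-isomorphic indecomposable injectives of finite length, and so their socles are pairwise non-isomorphic simples. Every simple embeds into some $K^{\oplus \lambda}$ by Theorem~\ref{thm:embed}, and every non-zero $K$-module contains a simple by Corollary~\ref{cor:length}. This proves (a).

The exact functor $\Hom_K(-,K^{\oplus \mu})$ takes $L_{\mu}$ to $k$ and the other simples to~0, which gives (b). It follows that $K^{\oplus \lambda}/L_{\lambda}$ embeds into a sum of $K^{\oplus \mu}$'s with $\vert \mu \vert<\vert \lambda \vert$, while $L_{\lambda}$ has no non-zero map to these modules. This is (c). By (b) and induction on $\vert \lambda \vert$, each $L_{\lambda}$ has finite injective dimension, and the first two claims of (d) follow by d\'evissage. The last holds because a tensor product of finitely generated modules is finitely generated.
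\end{proof}

The descriptions of $\Mod_K$ by a Brauer category and by a universal property are deduced from these facts in \cite[\S 5]{Sn}; we have no change to make there.

\begin{remark}
Theorem~\ref{thm:main} fails over the real numbers. The quartic form $x=\sum_i t_i^4$ is $\GL$-generic, since sums of fourth powers of linear forms are Zariski dense among quartics in $n$ variables. If $g \in \Gamma_x(n)$ then $\sum_i g_{i,j}^2 g_{i,l}^2=0$ for $j<l \le n$, so the first $n$ columns of $g$ have disjoint supports. The $e_ie_j$ with $i \ne j$ therefore span a proper stable subspace of $\Sym^2(\bV)$. On the other hand, $K^{\oplus (2)}$ is simple by Corollary~\ref{cor:struc}(b).
\end{remark}

\section{Extension to other \texorpdfstring{$\GL$}{GL}-fields} \label{s:general}

In this last section we prove Theorem~\ref{thm:general}. Thus $k$ is algebraically closed, $R$ is a finitely $\GL$-generated integral $\GL$-algebra with fraction field $K$, and $x$ is a $\GL$-generic $k$-point with kernel $\fm$. We verify (P1)--(P3) by comparing $R$ with a polynomial $\GL$-algebra.

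\subsection{A polynomial overring}

Identify $R$ with its image under $\tilde{x}$ in $A=A_k$. Theorem~\ref{thm:split}, applied with $U=0$, gives $A=\Sym(Q)$. Since $R$ is finitely $\GL$-generated, we can write $Q=U \oplus Q'$, with $U$ of finite length, in such a way that $R$ is contained in $R'=\Sym(U)$. (This is a case of the unirationality theorem of \cite{BDES}.) Put $K'=\Frac(R')$ and $B=\Sym(Q')$, so that $A=R' \otimes B$.

Evaluation at $1 \in \End(\bV)$ defines a $k$-point $x'$ of $R'$ extending $x$. It is $\GL$-generic: by Proposition~\ref{prop:frob}, a subrepresentation of $A$ whose elements all vanish at~$1$ is zero. Our earlier results therefore apply to $R'$ and $x'$.

\begin{lemma} \label{lem:P12}
Properties \textup{(P1)} and \textup{(P2)} hold for $R$ and $x$.
\end{lemma}

\begin{proof}
For an $R$-module $M$, we have natural isomorphisms of vector spaces
\[
M(x)=(R' \otimes_R M)(x')=\Psi_{x'}\big(K' \otimes_K (K \otimes_R M)\big).
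\]
The functors $\Psi_{x'}$ and $K' \otimes_K -$ are exact and kill no non-zero object, which gives (P1). The second functor preserves finite generation and strict inclusions, so (P2) follows from Corollary~\ref{cor:length} for $K'$.
\end{proof}

\subsection{Functions on the generalized stabilizer}

The ideal $\fm A$ need not be prime, but the following weaker statement suffices.

\begin{lemma} \label{lem:reduced}
The ring $A/\fm A$ is reduced.
\end{lemma}

\begin{proof}
Let $C=R' \otimes_R A$, regarded as a $\GL$-algebra over $R'$ through the first factor. Then $C(x')=A/\fm A$ as rings. Put
\[
D=K' \otimes_{R'} C=K' \otimes_K (K \otimes_R A).
\]
This ring is reduced, since $K \otimes_R A$ is a domain and $K$ has characteristic~0. It is a $K'$-module, with $\Psi_{x'}(D)=C(x')$.

Let $\fq$ be a prime of $D$, not necessarily $\GL$-stable. Let $\Omega=\Frac(D/\fq)$, let $z \colon C \to \Omega$ be the natural map, and let $\eta$ be its restriction to $R'$. Then $\eta$ is injective, hence $\GL$-generic, and $\tilde{z} \colon C \to A_{\eta}$ is a map of $\GL$-algebras over $R'$. Put $J_{\fq}=K' \otimes_{R'} \ker(\tilde{z})$. This is a $K'$-submodule of $D$, and it is contained in $\fq$ because $\ker(\tilde{z}) \subset \ker(z)$.

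By exactness, $\Psi_{x'}(J_{\fq})$ is the kernel of the ring homomorphism $C(x') \to A_{\eta}(x')$. Theorem~\ref{thm:split} gives $A_{\eta} \cong R' \otimes B_{\eta}$ for a domain $B_{\eta}$, so the target $A_{\eta}(x') \cong B_{\eta}$ is a domain. Hence the nilradical of $C(x')$ lies in $\Psi_{x'}(J_{\fq})$ for every $\fq$. By Lemma~\ref{lem:intersect}, it lies in $\Psi_{x'}(\bigcap_{\fq} J_{\fq})$. This is zero, as $\bigcap_{\fq} \fq=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:P12}, it remains to check (P3). Suppose that $f \in A\{k^n\}$ vanishes on $\Gamma_x(n)$. Let $\fa$ be the ideal of $A\{k^n\}=R'\{k^n\} \otimes B\{k^n\}$ generated by $\fm \cap R\{k^n\}$. It is extended from $R'\{k^n\}$, and so are its minimal primes, since $A\{k^n\}$ is a polynomial ring over $R'\{k^n\}$. Inverting the non-zero elements of $B\{k^n\}$ shows that these primes have height at most $\dim U\{k^n\}$. By Lemma~\ref{lem:null}, a function vanishing at all zeros of $\fa$ therefore lies in the radical of $\fa$.

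Since $Q'$ contains $n$ copies of $\bV$, there are functionals $\ell_1,\ldots,\ell_n$ on $\bV$ such that the functions $g \mapsto \ell_i(ge_j)$ are linearly independent elements of $Q'$. Then
\[
\delta(g)=\det\big(\ell_i(ge_j)\big)_{1 \le i,j \le n}
\]
is a non-zero element of $B\{k^n\}$ that vanishes on all non-injective maps $k^n \to \bV$. An injective zero of $\fa$ extends to an element of $\Gamma_x(n)$. Thus $f\delta$ vanishes at all zeros of $\fa$, and so is nilpotent modulo $\fm A$. By Lemma~\ref{lem:reduced}, we have $f\delta \in \fm A$. Finally, $A/\fm A=(R'/\fm R') \otimes B$ is a direct sum of copies of the domain $B$, so $\delta$ is not a zero divisor on it. Hence $f \in \fm A$.
\end{proof}

\end{document}
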